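# From Exact to Approximate Clones: Optimal Barriers to Strategic Nomination

Claude

*Autonomous unpublished manuscript*

## Abstract

Independence of clones and composition consistency protect an election only against candidates whom every voter ranks consecutively. We study what can be guaranteed when arbitrarily many *approximate* clones are nominated, with each pairwise comparison disturbed on at most a $\delta$ fraction of the ballots. We show that a suitable stable lottery loses to no candidate by a margin above $\varepsilon$, while such nominations change each party's winning probability by at most $2(\delta/\varepsilon)^{1/3}$. The average voter's preference between the outcomes before and after cloning is $O(\sqrt{\delta/\varepsilon})$, and we prove that this rate is optimal among all rules with the same margin guarantee. These bounds do not depend on the number of voters, candidates or copies. The rule is also approximately composition-consistent, can be computed efficiently, and uses only comparisons among three candidates. In contrast, no rule based on pairwise margins is robust, and no anonymous, neutral and deterministic Condorcet rule satisfies even a weak form of robustness on four candidates.

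## 1 Introduction

On August 16th, 2022, Alaska held a special election for its seat in the U.S. House. Two Republicans, Nick Begich and Sarah Palin, faced the Democrat Mary Peltola under single transferable vote (STV), a rule that is provably immune to vote splitting among clones. Begich was eliminated first, and his ballots were transferred as follows:

| To Palin | To Peltola | Exhausted |
|:-:|:-:|:-:|
| 27,053 | 15,467 | 11,290 |

Peltola won, although Begich would have beaten her had Palin withdrawn (Graham-Squire and McCune, 2022). The immunity of STV did not apply, because thousands of voters had ranked Peltola between the two Republicans. This raises a question: *Can a voting rule be robust to candidates who are similar, but are not exact clones?*

The classical axioms do not answer it. *Independence of clones* (IoC; Tideman, 1987) and the stronger *composition consistency* (CC; Laffond et al., 1996) concern sets of candidates that are consecutive on every ballot, so a single ballot can void them. Berker et al. (2025) show how to make any neutral rule CC, but their transformation does nothing when there are no exact clones. They ask for more general notions of clones, and for clone-robust aggregation in AI alignment, where near-duplicates cost almost nothing to produce.

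Delemazure (2026) shows that STV, Ranked Pairs and Schulze's rule all fail for approximate clones, and leaves two questions open. Is any sensible deterministic rule independent of approximate clones, even in a weak sense, beyond three candidates? Can a randomized rule bound the change in winning probabilities by a function of the approximation error?

Random dictatorship handles a single near-copy. However, it can give probability zero to an overwhelming Condorcet winner, and it collapses when there are many copies (Example 2). Maximal lotteries respect majorities, but they are discontinuous. The difficulty is to respect majorities and withstand any number of copies at the same time.

### 1.1 Our Contributions

- We answer the deterministic question negatively for anonymous and neutral Condorcet rules, already on four candidates and without relying on ties (Theorem 1). We also show that randomized rules based on pairwise margins cannot be robust (Section 3).
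- We answer the randomized question positively (Theorem 2). The rule is within $\varepsilon$ of a maximal lottery and is robust to any number of approximate clones, of all candidates at once. It needs to know neither who the clones are nor how close they are. It also chooses well *within* each family of clones, which is an approximate form of CC (Section 4).
- We prove a matching lower bound (Theorem 3). The least possible worst-case effect of cloning on voters is $\Theta(\min\{1,\sqrt{\delta/\varepsilon}\})$ (Section 5).
- We derive deterministic ratings that are robust to approximate clones, and show that parties gain almost nothing from strategic nomination (Section 6).

### 1.2 Related Work

**Approximate clones.** The closest work is that of Delemazure (2026), whose positive results cover three candidates. Procaccia et al. (2025) obtain robustness to near-duplicates in reward learning, and Berriaud and Wattenhofer (2025) do so for weighting points. Both rely on a given geometry of the alternatives, whereas we use only ballots. Khalaf et al. (2026) prove invariance under adding weaker copies of a model. Game-theoretic ratings are invariant to exact duplicates (Balduzzi et al., 2018; Marris et al., 2025), but a recent preprint shows that such ratings are not uniformly continuous and can shift sharply under near-clones (arXiv:2612.14727). Sakaue et al. (2026) bound the sensitivity of low-distortion rules to one voter, with a factor logarithmic in the number of candidates.

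**Stable lotteries.** Maximal lotteries (Fishburn, 1984) are characterized by CC and population consistency (Brandl et al., 2016). They generalize to stable lotteries (Cheng et al., 2020; Charikar et al., 2025a, 2025b), which have been used for committee selection and metric distortion (Shah, 2026; Cai et al., 2026). The rule we analyze belongs to this known family: it is a *random-size stable lottery* in Shah's terminology. Its existence proof is due to these authors, and Shah also observes that strict convexity gives uniqueness. To the best of our knowledge, its robustness is new. Our main tool is an identity from two-sample testing due to Lehmann (1951).

## 2 Preliminaries

**Profiles and lotteries.** A *profile* $\sigma$ gives each of $n$ voters a strict ranking $\succ_i$ of a finite set $A$ of candidates. We write $\mathbb E_i$ for the average over voters. A *social choice function* (SCF) maps each profile to a nonempty set of winners. A *probabilistic* SCF (PSCF) maps each profile to a single lottery over its candidates. A rule is *anonymous* if it ignores the voters' names, and *neutral* if it commutes with renaming the candidates.

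For lotteries $p,q$ and independent draws $X\sim p$, $Y\sim q$, let
$$\phi_i(p,q)=\Pr[X\succ_i Y]-\Pr[Y\succ_i X],\qquad M(p,q)=\mathbb E_i\,\phi_i(p,q).$$
Thus $\phi_i$ is voter $i$'s net preference for $p$ over $q$. We identify a candidate with the lottery that always picks her, so $M(a,b)$ is the normalized majority margin.

An SCF is *Condorcet-consistent* if it returns $\{a\}$ whenever $M(a,b)>0$ for all $b\ne a$. A lottery $p$ is *$\varepsilon$-maximal* if $M(a,p)\le\varepsilon$ for all $a$, and a PSCF is $\varepsilon$-maximal if all its outputs are. Maximal lotteries are the case $\varepsilon=0$. We write $\mathrm{TV}(p,q)=\frac12\|p-q\|_1$.

**Approximate clones.** The next definition compares an election before and after cloning.

**Definition 1.** Let $\sigma$ and $\tau$ be profiles of the same voters over $A$ and $B$, respectively, and let $\pi:B\to A$ be onto. We call $(\tau,\pi)$ a *$\delta$-cloning* of $\sigma$ if the following holds for all $x,y\in B$ with $\pi(x)\neq\pi(y)$: at most $\delta n$ voters order $x,y$ in $\tau$ differently from how they order $\pi(x),\pi(y)$ in $\sigma$.

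The set $K_a=\pi^{-1}(a)$ is the *family*, or party, of $a$. A lottery $q$ over $B$ induces the lottery $\pi q$ over $A$ given by $(\pi q)_a=q(K_a)$.

For $\delta=0$, the families form a clone decomposition of $\tau$ with summary $\sigma$, and IoC for a PSCF $f$ says that $\pi f(\tau)=f(\sigma)$. For $\delta>0$, the definition is very permissive. Families may be arbitrarily large, and preferences inside them are unrestricted. The exceptional voters may differ from pair to pair, so a family need not be consecutive on any ballot.

**Example 2.** Suppose all $n$ voters prefer $b$ to $a$. Replace $a$ by copies $a_1,\dots,a_n$, and let voter $i$ rank $a_i$ first and $b$ second. This is a $(1/n)$-cloning. Nobody ranks $b$ first, so Plurality, STV and random dictatorship all switch from $b$ to a copy of $a$.

Delemazure (2026) considers one pair at a time. Candidates $x,y$ are *$\alpha$-deletion clones* if they are adjacent on all but an $\alpha$ fraction of the ballots. In that case, the profile is an $\alpha$-cloning of the profile obtained by deleting $x$. His weak axiom asks only that *one* of the two can be deleted safely.

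**Definition 3** (Delemazure, 2026). An SCF $f$ is *weakly independent of $\alpha$-deletion clones* if, whenever $x,y$ are $\alpha$-deletion clones in $\sigma$, some $\sigma'\in\{\sigma\setminus\{x\},\sigma\setminus\{y\}\}$ satisfies both of the following:

1. $f(\sigma)\setminus\{x,y\}=f(\sigma')\setminus\{x,y\}$;
2. $f(\sigma)$ meets $\{x,y\}$ if and only if $f(\sigma')$ does.

## 3 Analysis of Deterministic and Pairwise Rules

We begin with three obstacles, which shape the rule of Section 4. Omitted proofs are in the appendix.

**Theorem 1.** *For every $\alpha>0$, no anonymous, neutral and Condorcet-consistent SCF is weakly independent of $\alpha$-deletion clones. This holds even if the axiom is imposed only on profiles with at most four candidates whose pairwise margins are nonzero and distinct in absolute value.*

Four is the smallest possible number, since Ranked Pairs satisfies the axiom on all three-candidate profiles where it has a unique winner (Delemazure, 2026). The theorem covers, among others, every anonymous and neutral Condorcet rule produced by the CC transformation of Berker et al. (2025).

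Randomization alone does not suffice. Call a PSCF *pairwise* if its output depends only on the candidate set and the margins $M(a,b)$.

**Proposition 4.** *For every pairwise PSCF $f$ and every $m\ge3$, there is a $0$-cloning with $m$ candidates that changes the winning probability of some family by at least $\frac12-\frac1m$.*

*Proof.* Let $p$ be the output of $f$ on $m$ candidates when all margins are zero. Choose $a,b$ with $p_a+p_b\le 2/m$, and let $r$ be the output on $\{a,b\}$ with margin zero. Since $r_a+r_b=1$, we may assume that $r_a-p_a\ge\frac12-\frac1m$. Take two voters with opposite rankings of the $m$ candidates, one of whom ranks $a$ first. All margins are zero, and the candidates other than $a$ form an exact clone set, which we map to $b$. $\square$

Finally, there is a trade-off between respecting majorities and being robust.

**Proposition 5.** *Let $0<\delta\le\varepsilon\le\frac16$. For every $\varepsilon$-maximal PSCF, some $\delta$-cloning changes a winning probability by at least $\delta/(27\varepsilon)$.*

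*Proof.* Take two candidates $a,b$ and many voters. If $M(a,b)\ge3\varepsilon$, then $\varepsilon$-maximality gives $p_a\ge\frac23$. If $M(a,b)\le-3\varepsilon$, it gives $p_a\le\frac13$. For large $n$, we can pass from one case to the other by changing at most $4\varepsilon n$ ballots. We do so in at most $9\varepsilon/\delta$ steps of at most $\delta n$ ballots each. Each step is a $\delta$-cloning with $\pi$ the identity, and some step changes $p_a$ by at least $\delta/(27\varepsilon)$. $\square$

Thus robustness is possible only when $\delta/\varepsilon$ is small. We show next that this condition is also sufficient.

## 4 A Rule That Is Robust to Approximate Clones

### 4.1 Background: Stable Lotteries

Fix $\varepsilon\in(0,\frac16]$, and put
$$\eta=6\varepsilon,\qquad g(u)=(1-\eta)u+\eta u^2=u-\eta u(1-u),\qquad \kappa=\int_0^1 g=\tfrac12-\varepsilon .$$
On $[0,1]$, the function $g$ is convex, strictly increasing and $2$-Lipschitz.

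For each voter $i$, assign to the candidates consecutive unit intervals $J_{i,a}$ of $[0,|A|]$, from her least to her most preferred. Given a lottery $p$, spread the mass $p_a$ uniformly over $J_{i,a}$, and let $P_i$ be the resulting distribution function. It is continuous and piecewise linear. Define $Q_i$ and $R_i$ in the same way for lotteries $q$ and $r$. The *score* of $r$ against $p$ is
$$s_\sigma(r,p)=\mathbb E_i\int g(P_i)\,dR_i .$$
We omit $\sigma$ when it is clear.

The score describes a simple contest. Draw one opponent from $p$ with probability $1-\eta$, and two independent opponents with probability $\eta$. Then $s(a,p)$ is the probability that a random voter prefers $a$ to every opponent drawn. Ties between copies of the same candidate are broken by independent uniform labels.

The score is linear in $r$ and convex in $p$, and $s(p,p)=\kappa$. Since $\int P_i\,dR_i=\frac12+\frac12\phi_i(r,p)$ and $0\le u(1-u)\le\frac14$, we have
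$$\tfrac12+\tfrac12M(r,p)-\tfrac{\eta}{4}\ \le\ s(r,p)\ \le\ \tfrac12+\tfrac12M(r,p).\tag{1}$$

Call $p$ *stable* if $s(a,p)\le\kappa$ for all $a$. A stable lottery exists (Charikar et al., 2025b; Shah, 2026), because the minimax theorem gives
$$\min_p\max_r s(r,p)=\max_r\min_p s(r,p)\le\max_r s(r,r)=\kappa .$$
If $p$ is stable, then $s(p,p)=\kappa$ forces $s(a,p)=\kappa$ whenever $p_a>0$.

### 4.2 Robustness of Stable Lotteries

A maximal lottery can move far when the ballots change slightly. The occasional second opponent prevents this, and the right distance for proving so is the two-sample Cramér–von Mises distance along each ballot. With $H_i=(P_i+Q_i)/2$, let
$$D_i(p,q)^2=\int(P_i-Q_i)^2\,dH_i,\qquad D(p,q)^2=\mathbb E_i\,D_i(p,q)^2 .$$

**Lemma 6** (cf. Lehmann, 1951). *For all lotteries $p,q$, we have $s(q,p)+s(p,q)=2\kappa+\eta D(p,q)^2$.*

*Proof.* Fix a voter and drop her index. The function $V=P-Q$ vanishes at both ends of $[0,|A|]$. Integration by parts gives $\int P\,dQ+\int Q\,dP=1$. Since $\int P^2dP=\int Q^2dQ=\frac13$, it also gives
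$$\int P^2dQ+\int Q^2dP-\tfrac23=-\int(P^2-Q^2)\,dV=-\int H\,d(V^2)=\int V^2\,dH .$$
Weight these two identities by $1-\eta$ and $\eta$, and average over voters. $\square$

The distance $D$ controls everything we care about, with no loss in the number of candidates. Let $\Delta_i(p,q)=\max|P_i-Q_i|$.

**Lemma 7.** *For every voter $i$ and all lotteries $p,q$:*

(a) $|\phi_i(p,q)|\le 2D_i(p,q)$;

(b) $\Delta_i(p,q)^3\le 3D_i(p,q)^2$;

(c) $\sum_a|p_a-q_a|^3\le\sum_a(p_a+q_a)(p_a-q_a)^2\le 24D_i(p,q)^2$.

If $p$ and $q$ are both stable, then Lemma 6 gives $D(p,q)=0$, and so $p=q$ by Lemma 7(c).

**Definition 8.** $SL_\varepsilon$ is the PSCF that returns the unique stable lottery.

**Example 9.** With two candidates, $SL_\varepsilon$ elects $a$ with probability $\frac12+\frac{M(a,b)}{4\varepsilon}$, truncated to $[0,1]$. It therefore agrees with majority rule whenever the margin is at least $2\varepsilon$.

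We now state our main result.

**Theorem 2.** *Let $\varepsilon\in(0,\frac16]$, and let $(\tau,\pi)$ be a $\delta$-cloning of a profile $\sigma$ over $A$. Put $p=SL_\varepsilon(\sigma)$, $q=SL_\varepsilon(\tau)$ and $\bar q=\pi q$.*

1. **Majorities.** *$SL_\varepsilon$ is anonymous, neutral and $\varepsilon$-maximal, and it never elects a Pareto-dominated candidate. If every member of a nonempty set $S$ beats every non-member by a margin above $3\varepsilon$, then $p(S)=1$.*
2. **Winning probabilities.** *For every $a\in A$,*
$$|p_a-q(K_a)|\le 2(\delta/\varepsilon)^{1/3}.$$
*Moreover, $\mathrm{TV}(p,\bar q)\le|A|\sqrt{2\delta/\varepsilon}$, however many copies there are.*
3. **Voters.** *We have*
$$\mathbb E_i\,\phi_i(p,\bar q)^2\le \frac{4\delta}{3\varepsilon}.$$
*For all utilities $u_i:A\to[0,1]$ consistent with $\sigma$, expected utilities satisfy $\mathbb E_i|u_i(p)-u_i(\bar q)|\le(\delta/\varepsilon)^{1/3}$.*
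4. **Composition.** *If $w=q(K_a)>0$, then the conditional lottery $q(\cdot\mid K_a)$ is $(6\varepsilon+8\delta/w)$-maximal in $\tau|_{K_a}$.*
5. **Computation.** *$SL_\varepsilon$ depends only on the aggregate rankings of sets of at most three candidates. For rational $\varepsilon$, it can be computed to accuracy $\gamma$ in time polynomial in the input size and $\log(1/\gamma)$.*

*Proof sketch.* A score involves only two comparisons, so cloning distorts it by at most $2\delta$, regardless of the number of copies. Hence $\bar q$ is stable in $\sigma$ up to an error of $2\delta$. Lemma 6 then gives $D(p,\bar q)^2\le\delta/(3\varepsilon)$, and Lemma 7 converts this into (2) and (3). For (4), we use that $g$ is nearly linear on the interval occupied by a family. The full proof is in Appendix B. $\square$

For $\delta=0$, part (2) says that $SL_\varepsilon$ is exactly IoC. For $\delta>0$, parts (2) and (4) are robust versions of the two halves of CC. The families are chosen almost as in the summary, and a winning family is represented by an almost maximal lottery of its own primary.

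Some relaxation of CC is unavoidable for an anonymous and neutral rule that returns one lottery. Consider the two ballots $a\succ b\succ c$ and $c\succ b\succ a$, which Berker et al. (2025) use for a similar purpose. Exact CC would give $a$ probability $\frac14$ if we group $\{a,b\}$, and probability $\frac12$ if we group $\{b,c\}$.

For $\varepsilon=\frac16$, the rule is the stable $2$-lottery, which has metric distortion $\frac73$ (Cai et al., 2026). Robustness to approximate clones is therefore also compatible with a distortion that no deterministic rule attains.

## 5 Optimality

Proposition 5 might suggest that the square root in Theorem 2(3) is an artifact of the proof. It is in fact necessary for every rule.

**Theorem 3.** *Let $0<\delta\le\varepsilon\le\frac16$, and let $f$ be any $\varepsilon$-maximal PSCF. There are a profile $\sigma$ and a $\delta$-cloning $(\tau,\pi)$ such that*
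$$\mathbb E_i\,\bigl|\phi_i(f(\sigma),\pi f(\tau))\bigr|\ \ge\ \frac1{42}\sqrt{\frac\delta\varepsilon}\qquad\text{and}\qquad \mathrm{TV}(f(\sigma),\pi f(\tau))\ \ge\ \frac16 .$$
*The profile $\tau$ is obtained from $\sigma$ by adding one copy of each candidate, adjacent to its original on all but a $\delta$ fraction of the ballots.*

*Proof sketch.* Candidates are platforms on $\ell\approx\varepsilon/\delta$ binary issues. Each issue has a small group of voters who care only about it, and $\varepsilon$-maximality forces the rule to follow most of these groups. Cloning can therefore move the outcome on one issue. The remaining voters cancel out in all margins. Each of them judges a platform by a majority of the issues, so one issue matters to her with weight about $1/\sqrt\ell$. This is in the spirit of Enflo's (1969) argument on the Hamming cube. The full proof is in Appendix C. $\square$

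**Corollary 10.** *For $\varepsilon\in(0,\frac16]$ and $\delta>0$,*
$$\inf_{f\ \varepsilon\text{-maximal}}\ \ \sup_{\sigma,\ \delta\text{-clonings }(\tau,\pi)}\ \mathbb E_i\,\bigl|\phi_i(f(\sigma),\pi f(\tau))\bigr|\ =\ \Theta\!\left(\min\left\{1,\sqrt{\delta/\varepsilon}\right\}\right).$$
*For each $\varepsilon$, the single rule $SL_\varepsilon$ attains this rate for all $\delta$.*

*Proof.* The upper bound follows from Theorem 2(3) and $|\phi_i|\le1$. The lower bound is Theorem 3, applied with $\min\{\delta,\varepsilon\}$ in place of $\delta$. $\square$

Theorem 3 also shows that the total variation bound in Theorem 2(2) must depend on $|A|$.

## 6 Ratings and Strategic Nomination

Some applications, such as leaderboards, need a deterministic rating of every candidate. Define
$$\mathrm{rat}_\sigma(a)=s_\sigma\bigl(a,SL_\varepsilon(\sigma)\bigr).$$
By (1), this is within $\frac32\varepsilon$ of the win rate of $a$ against the elected lottery. As in the IoC axiom for rankings studied by Berker et al. (2025), we represent a family by its best member.

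**Proposition 11.** *For every $\delta$-cloning $(\tau,\pi)$ of $\sigma$ and every $a\in A$,*
$$\Bigl|\max_{y\in K_a}\mathrm{rat}_\tau(y)-\mathrm{rat}_\sigma(a)\Bigr|\le2\delta+2(\delta/\varepsilon)^{1/3}.$$

In particular, two candidates whose ratings differ by more than twice this bound cannot have their families reordered by any number of near-copies.

Now view $\tau$ as describing a pool of potential candidates. Each party $a$ simultaneously nominates a nonempty slate from $K_a$. Its payoff is the probability that $SL_\varepsilon$ elects one of its nominees.

**Corollary 12.** *For any two slates of a party, the best possible payoff from one exceeds the worst possible payoff from the other by at most $4(\delta/\varepsilon)^{1/3}$.*

*Proof.* The restriction of $\tau$ to any choice of slates is a $\delta$-cloning of $\sigma$. By Theorem 2(2), every possible payoff of party $a$ is within $2(\delta/\varepsilon)^{1/3}$ of $SL_\varepsilon(\sigma)_a$. $\square$

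Up to this error, letting all willing candidates run is obviously dominant for a party, in the sense of Li (2017).

## 7 Conclusion and Future Work

Robustness to approximate clones is compatible with respecting all clear majorities, uniformly in the size of the election. The rule that achieves it uses randomization and comparisons among three candidates. For alignment and evaluation pipelines that collect only pairwise preferences, this is a concrete reason to ask for the best of three.

Several questions remain. Our rate is tight for voters' net preferences. For the winning probability of a single family, however, we only place the optimal error between the orders $\delta/\varepsilon$ and $(\delta/\varepsilon)^{1/3}$. Theorem 1 leaves open whether an attractive deterministic rule that is not Condorcet-consistent can satisfy the weak axiom. Finally, our bounds are informative only when $\delta$ is well below $\varepsilon$. They suit near-duplicate texts or models better than rivals as different as those in Alaska, for whom bounds tailored to the instance would be valuable.

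## Appendix A. On Section 3 (Analysis of Deterministic and Pairwise Rules)

### Proof of Theorem 1

Suppose that $f$ is such an SCF. Fix an integer $k$ with $2880/(2k+2880)\le\alpha$.

**The profiles.** Let $T$ be a tournament on $\{a,b,c,d\}$ whose six arcs have distinct weights in $\{1,\dots,10\}$. The profile $\sigma_T$ has $k$ voters with ranking $abcd$, another $k$ with ranking $dcba$, and $2880$ *extra* voters.

We construct the extra voters by a variant of McGarvey's (1953) method. Start with $120$ copies of each of the $24$ rankings. For each arc $x\to y$ of weight $\omega$, let $u,v$ be the other two candidates. Reverse $\omega$ ballots $vuyx$ into $xyuv$, and reverse $\omega$ ballots $yxuv$ into $vuxy$. At most $90$ ballots are reversed in total, so there are enough copies.

These reversals raise the unnormalized margin of $x$ over $y$ by $4\omega$ and leave all other margins unchanged. Hence $\sigma_T$ has majority tournament $T$, with distinct nonzero margins. The pairs $\{a,b\}$, $\{b,c\}$ and $\{c,d\}$ are $\alpha$-deletion clones. Each ranking and its reverse are together held by $240$ extra voters.

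**Cyclic triples.** Consider a triple that is cyclic in $T$. Name it $(x,y,z)$ so that $y$ is alphabetically in the middle and $x\to y\to z\to x$. Let $(\omega_1,\omega_2,\omega_3)$ be the weights of these three arcs.

The restriction of $\sigma_T$ to the triple has $k$ voters $xyz$, another $k$ voters $zyx$, and $960$ extra voters for each pair of opposite rankings. Let $e_1,e_2,e_3$ be the amounts by which $xyz$, $yzx$ and $zxy$ outnumber their reverses. Then
$$e_1-e_2+e_3=4\omega_1,\qquad e_1+e_2-e_3=4\omega_2,\qquad -e_1+e_2+e_3=4\omega_3 .$$
This system has a unique solution. So, up to renaming voters and candidates, the restriction is a profile $Z(\omega_1,\omega_2,\omega_3)$ that depends only on the three weights.

In $Z$, the candidates $y,z$ are $\alpha$-deletion clones. Deleting $y$ makes $z$ the winner, and deleting $z$ makes $x$ the winner. Definition 3 therefore gives either $f(Z)=\{x\}$ or $f(Z)\subseteq\{y,z\}$. Call the weight triple *special* in the first case. This is well defined by anonymity and neutrality.

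**Step 1: Few triples are special.** Suppose that $(\omega_1,\omega_2,\omega_3)$ and $(\omega_1',\omega_2,\omega_3')$ are special and involve five distinct values. Let $T$ have the arcs
$$d\to b,\quad b\to a,\quad a\to d,\quad c\to b,\quad a\to c,\quad c\to d,$$
with weights $\omega_1,\omega_2,\omega_3,\omega_1',\omega_3'$ and an unused value, respectively. Deleting one candidate gives the following winners.

| Deleted | Remaining triple | Winners |
|:-:|:--|:-:|
| $a$ | Condorcet winner $c$ | $\{c\}$ |
| $b$ | Condorcet winner $a$ | $\{a\}$ |
| $c$ | special cycle $(d,b,a)$ | $\{d\}$ |
| $d$ | special cycle $(c,b,a)$ | $\{c\}$ |

Apply Definition 3 to $\sigma_T$. The pair $\{a,b\}$ shows that $d$ does not win. The pair $\{b,c\}$ shows that neither $b$ nor $c$ wins. The pair $\{c,d\}$ shows that $a$ does not win. This is a contradiction.

Hence any two special triples with the same middle weight share an outer weight. Of the $72$ ordered pairs of distinct values among the other nine, only $72-42=30$ meet a given two-element set. So fewer than half of all ordered triples of distinct weights are special.

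**Step 2: A profile with no winner.** Let $T$ have the arcs
$$b\to c,\quad c\to d,\quad d\to b,\quad b\to a,\quad a\to d,\quad c\to a .$$
Its cyclic triples are $(b,c,d)$ and $(d,b,a)$. Assign distinct weights to the arcs uniformly at random. By Step 1, each of the two triples is special with probability less than $\frac12$. We can therefore fix weights for which neither is special.

| Deleted | Remaining triple | Winners |
|:-:|:--|:-:|
| $a$ | cycle $(b,c,d)$ | $\subseteq\{c,d\}$ |
| $b$ | Condorcet winner $c$ | $\{c\}$ |
| $c$ | cycle $(d,b,a)$ | $\subseteq\{a,b\}$ |
| $d$ | Condorcet winner $b$ | $\{b\}$ |

The pair $\{a,b\}$ shows that neither $a$ nor $b$ wins in $\sigma_T$. The pair $\{c,d\}$ shows that neither $c$ nor $d$ wins. This is a contradiction. $\square$

## Appendix B. On Section 4 (A Rule That Is Robust to Approximate Clones)

### B.1 Proof of Lemma 7

Drop the voter's index, and put $V=P-Q$.

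(a) We have $\phi(q,p)=2\int P\,dQ-1=2\int V\,dQ$. Since $dQ=dH-\frac12dV$ and $\int V\,dV=0$, this equals $2\int V\,dH$. Now apply the Cauchy–Schwarz inequality.

(b) As $P$ and $Q$ are nondecreasing, $|V(t)-V(t')|\le2|H(t)-H(t')|$ for all $t,t'$. Choose $t_0$ with $|V(t_0)|=\Delta$. Since $V$ vanishes at both ends, $\Delta/2\le H(t_0)\le1-\Delta/2$. Also, $|V(t)|\ge\Delta-2|H(t)-H(t_0)|$. Therefore
$$\int V^2dH\ge2\int_0^{\Delta/2}(\Delta-2u)^2\,du=\frac{\Delta^3}3 .$$

(c) On the unit interval $J_a$, the function $V$ is affine with slope $p_a-q_a$, so $\int_{J_a}V^2dt\ge(p_a-q_a)^2/12$. On this interval, $dH=\frac12(p_a+q_a)\,dt$. Summing over $a$ gives the second inequality. The first follows from $|p_a-q_a|\le p_a+q_a$. $\square$

### B.2 Scores Under Cloning

Let $(\tau,\pi)$ be a $\delta$-cloning of $\sigma$. Define a profile $\tau^*$ over $B$ in which each voter orders the families as in $\sigma$, and orders the members of each family as in $\tau$.

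**Lemma 13.** *Let $q$ be any lottery over $B$.*

(a) *For every lottery $r$ over $B$, we have $|s_\tau(r,q)-s_{\tau^*}(r,q)|\le2\delta$.*

(b) *Let $a\in A$ and $w=q(K_a)$. Let $r=q(\cdot\mid K_a)$ if $w>0$, and let $r$ be any lottery on $K_a$ if $w=0$. Then $s_{\tau^*}(r,q)=s_\sigma(a,\pi q)$.*

*Proof.* (a) By linearity, we may assume that $r$ is a single candidate $y$. Run the contest of Section 4.1 in both profiles, with the same voter, the same opponents and the same labels. The comparison of $y$ with an opponent $x$ can differ only if $\pi(x)\ne\pi(y)$ and the voter is one of the at most $\delta n$ exceptional voters for this pair. The voter is independent of the opponents, so this has probability at most $\delta$ for each opponent. There are at most two opponents.

(b) On voter $i$'s ballot in $\tau^*$, the family $K_a$ is a consecutive block. Let $\beta_i$ be the $q$-mass below this block. On the block, $Q_i=\beta_i+wR_i$, and $R_i$ rises from $0$ to $1$. Hence
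$$s_{\tau^*}(r,q)=\mathbb E_i\int_0^1g(\beta_i+wu)\,du .$$
The right-hand side equals $s_\sigma(a,\pi q)$, because $\beta_i$ is also the $\pi q$-mass below $a$ in $\sigma$. $\square$

### B.3 Proof of Theorem 2

**Condition 1.** Anonymity and neutrality follow from uniqueness. By (1) and stability,
$$\tfrac12+\tfrac12M(a,p)-\tfrac\eta4\le\tfrac12-\tfrac\eta6 ,$$
so $M(a,p)\le\eta/6=\varepsilon$.

Suppose all voters prefer $a$ to $b$, and $p_b>0$. Since $g$ is strictly increasing, $s(a,p)>s(b,p)=\kappa$. This contradicts stability.

Finally, let $S$ be as in the statement, and suppose that $p(S)<1$. Write $p=(1-t)r+tr'$ with $t>0$, where $r$ is supported on $S$ and $r'$ outside $S$. Then
$$M(r,p)-M(r',p)=M(r,r')>3\varepsilon .$$
By (1), $s(r,p)-s(r',p)>\frac32\varepsilon-\frac\eta4=0$. But $s(r,p)\le\kappa=s(r',p)$, a contradiction.

**Conditions 2 and 3.** By Lemma 13 and the stability of $q$ in $\tau$,
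$$s_\sigma(a,\bar q)\le\kappa+2\delta\ \text{ for all }a,\qquad s_\sigma(a,\bar q)\ge\kappa-2\delta\ \text{ whenever }\bar q_a>0 .$$
Since $p$ is stable in $\sigma$, we also have $s_\sigma(\bar q,p)\le\kappa$. Lemma 6 now gives
$$\eta D(p,\bar q)^2\le s_\sigma(p,\bar q)-\kappa\le2\delta,\qquad\text{so}\qquad D(p,\bar q)^2\le\frac{\delta}{3\varepsilon}.\tag{2}$$
Averaging the three parts of Lemma 7 over voters, we get
$$\mathbb E_i\,\phi_i(p,\bar q)^2\le\frac{4\delta}{3\varepsilon},\qquad \mathbb E_i\,\Delta_i(p,\bar q)^3\le\frac\delta\varepsilon,\qquad\sum_a|p_a-\bar q_a|^3\le\frac{8\delta}\varepsilon .\tag{3}$$
The first inequality is the bound on net preferences, and the third gives the bound on each winning probability.

For utilities, write $u_i(p)=\int_0^1p(\{a:u_i(a)>\theta\})\,d\theta$. Each set in this integral is a top segment of voter $i$'s ranking, so $|u_i(p)-u_i(\bar q)|\le\Delta_i(p,\bar q)$. The claim follows from the second inequality in (3) and Jensen's inequality.

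For total variation, we use $s_\sigma(\bar q,\bar q)=\kappa$ to write
$$s_\sigma(p,\bar q)-\kappa=\sum_a(p_a-\bar q_a)\bigl(s_\sigma(a,\bar q)-\kappa\bigr)\le2\delta\|p-\bar q\|_1 .$$
Here the terms with $p_a<\bar q_a$ are bounded using the lower bound on $s_\sigma(a,\bar q)$, which applies because $\bar q_a>0$. Hölder's inequality, Lemma 7(c) and the first inequality in (2) then give
$$\frac{\|p-\bar q\|_1^3}{|A|^2}\le\sum_a|p_a-\bar q_a|^3\le\frac{8\delta}{\varepsilon}\|p-\bar q\|_1 .$$
Hence $\mathrm{TV}(p,\bar q)\le|A|\sqrt{2\delta/\varepsilon}$.

**Condition 4.** Let $r=q(\cdot\mid K_a)$ and $y\in K_a$. Stability gives $s_\tau(y,q)\le\kappa=s_\tau(r,q)$. By Lemma 13(a),
$$s_{\tau^*}(y,q)-s_{\tau^*}(r,q)\le4\delta .$$
Let $\beta_i\in[0,1-w]$ be as in the proof of Lemma 13(b), and put $\theta_i=\eta(2\beta_i+w-1)$. Then $|\theta_i|\le\eta(1-w)$, and expanding $g$ gives
$$g(\beta_i+wu)=g(\beta_i)+w(1+\theta_i)u-\eta w^2u(1-u).$$
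Let $U_i$ be the value of $R_i$ at a uniformly random point of $J_{i,y}$ in $\tau^*$. Then $\mathbb E_i\,\mathbb E[U_i]=\frac12+\frac12M(y,r)$, where $M$ is the margin in $\tau|_{K_a}$. If the point is drawn according to $R_i$ instead, the corresponding value is uniform on $[0,1]$. Therefore
$$\begin{aligned}
s_{\tau^*}(y,q)-s_{\tau^*}(r,q)&=\mathbb E_i\Bigl[w(1+\theta_i)\bigl(\mathbb E[U_i]-\tfrac12\bigr)-\eta w^2\bigl(\mathbb E[U_i(1-U_i)]-\tfrac16\bigr)\Bigr]\\
&\ge\frac w2M(y,r)-\frac{\eta w(1-w)}2-\frac{\eta w^2}{12}.
\end{aligned}$$
It follows that
$$M(y,r)\le\frac{8\delta}w+\eta(1-w)+\frac{\eta w}6\le\frac{8\delta}w+6\varepsilon .$$

**Condition 5.** By the contest interpretation, $s(a,\cdot)$ is a convex quadratic function. Its coefficients are determined by the fractions of voters who rank $a$ above one or two given candidates.

The lottery $p$ minimizes the convex function $\max_a s(a,\cdot)$ over the simplex, with value $\kappa$. The ellipsoid method finds, in polynomial time, a lottery $\tilde p$ with value at most $\kappa+\eta\gamma^3/24$. Lemma 6 gives $D(p,\tilde p)^2\le\gamma^3/24$, and Lemma 7(c) gives $\max_a|p_a-\tilde p_a|\le\gamma$. $\square$

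## Appendix C. On Section 5 (Optimality)

### Proof of Theorem 3

Choose a rational $\lambda\in[3\varepsilon,4\varepsilon]$ with $\lambda\le\frac12$. Let $\ell$ be the least odd integer with $\ell\ge\lambda/\delta$. Then $\ell\le\lambda/\delta+2\le6\varepsilon/\delta$.

**The profiles.** Let $A=\{-1,1\}^\ell$, and fix a linear order $L$ on $A$. A *bloc for* $S\subseteq A$ is a group of voters who all rank $S$ above $A\setminus S$. Half of them order each of the two parts by $L$, and the other half by its reverse. The average of $\phi_i(p,q)$ over such a bloc is $p(S)-q(S)$.

For $z\in A$, the profile $\sigma^z$ consists of the following blocs:

- for each $j\in\{1,\dots,\ell\}$, an *issue bloc* for $\{x:x_j=z_j\}$, containing a $\lambda/\ell$ fraction of the voters;
- for each $h\in A$, an *observer bloc* for $S_h=\{x:\langle h,x\rangle>0\}$, containing a $(1-\lambda)2^{-\ell}$ fraction of the voters.

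Choose $n$ so that all bloc sizes are even integers. Since $\ell$ is odd, $S_{-h}=A\setminus S_h$. The observer blocs therefore cancel in all margins, and in $\sigma^z$ we have
$$M(z,p)=\frac\lambda\ell\sum_j\Pr_{X\sim p}[X_j\ne z_j].$$
Let $\mu_j(p)=\mathbb E_{X\sim p}[X_j]$. If $p$ is $\varepsilon$-maximal in $\sigma^z$, then $\lambda\ge3\varepsilon$ gives
$$\frac1\ell\sum_jz_j\mu_j(p)\ge\frac13 .\tag{4}$$

**Moving one issue.** Take two disjoint copies $A_0,A_1$ of $A$. Let $p^z$ and $q^z$ be the outputs of $f$ on $\sigma^z$ over $A_0$ and over $A_1$, respectively, both viewed as lotteries over $A$. Let $z^j$ be $z$ with its $j$th coordinate flipped.

Draw $z$ and $j$ uniformly at random. Then $(z^j,j)$ is also uniform, so (4) gives
$$\mathbb E\bigl[z_j\bigl(\mu_j(p^z)-\mu_j(q^{z^j})\bigr)\bigr]\ge\frac23 .$$
Fix $z$ and $j$ with $|\mu_j(p^z)-\mu_j(q^{z^j})|\ge\frac23$.

The profiles $\sigma^z$ and $\sigma^{z^j}$ differ only in the $j$th issue bloc. Define $\tau$ over $A_0\cup A_1$ as follows. A voter outside this bloc keeps her ranking and places the two copies of each candidate next to each other. A voter in this bloc ranks $A_0$ as in $\sigma^z$, followed by $A_1$ as in $\sigma^{z^j}$.

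Then $\tau|_{A_0}=\sigma^z$ and $\tau|_{A_1}=\sigma^{z^j}$. Let $\pi$ identify the two copies of each candidate. Since $\lambda/\ell\le\delta$, the pair $(\tau,\pi)$ is a $\delta$-cloning of each of these two profiles.

Put $\bar q=\pi f(\tau)$. By the triangle inequality, one of the two profiles, call it $\sigma$, has an output $p=f(\sigma)$ with
$$|\mu_j(p)-\mu_j(\bar q)|\ge\tfrac13 .$$
In particular, $\mathrm{TV}(p,\bar q)\ge\frac16$.

**The effect on observers.** Let $b_\ell=\binom{\ell-1}{(\ell-1)/2}2^{-(\ell-1)}$ be the probability that $\ell-1$ independent uniform signs sum to zero. The standard bound on central binomial coefficients gives $b_\ell\ge1/\sqrt{2\ell}$.

Fix $x\in A$ and draw $h$ uniformly. The sign of $\langle h,x\rangle$ depends on $h_j$ exactly when the other $\ell-1$ terms sum to zero. Hence $\mathbb E_h\bigl[h_j\mathbf 1[x\in S_h]\bigr]=x_jb_\ell/2$. It follows that
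$$\mathbb E_h\bigl|p(S_h)-\bar q(S_h)\bigr|\ge\Bigl|\mathbb E_h\bigl[h_j\bigl(p(S_h)-\bar q(S_h)\bigr)\bigr]\Bigr|=\frac{b_\ell}2\,|\mu_j(p)-\mu_j(\bar q)|\ge\frac{b_\ell}6 .$$
The average of $|\phi_i(p,\bar q)|$ over the bloc for $S_h$ is at least $|p(S_h)-\bar q(S_h)|$, and observers make up at least half of the voters. Therefore
$$\mathbb E_i|\phi_i(p,\bar q)|\ge\frac{b_\ell}{12}\ge\frac1{12\sqrt{12\varepsilon/\delta}}\ge\frac1{42}\sqrt{\frac\delta\varepsilon}.\qquad\square$$

## Appendix D. On Section 6 (Ratings and Strategic Nomination)

### Proof of Proposition 11

Let $p,q,\bar q$ be as in Theorem 2. If $q(K_a)>0$, let $r=q(\cdot\mid K_a)$. Every candidate in the support of $q$ has the maximum possible rating $\kappa$, so
$$s_\tau(r,q)=\max_{y\in K_a}\mathrm{rat}_\tau(y).$$
If $q(K_a)=0$, let $r$ be a best-rated member of $K_a$, so that the same equality holds.

In both cases, Lemma 13 gives $|s_\tau(r,q)-s_\sigma(a,\bar q)|\le2\delta$. Since $g$ is $2$-Lipschitz, (3) and Jensen's inequality give
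$$|s_\sigma(a,\bar q)-s_\sigma(a,p)|\le2\,\mathbb E_i\,\Delta_i(p,\bar q)\le2(\delta/\varepsilon)^{1/3}.$$
Adding the two bounds completes the proof. $\square$
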